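\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Y}{Y_{\bullet}}

\title[Vertices of Newton--Okounkov polygons by orthogonalization]{Counting the vertices of Newton--Okounkov polygons by orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ro\'e and Szemberg determined which numbers occur as the number of vertices of a Newton--Okounkov polygon of an ample divisor on a smooth projective surface, and showed that big divisors obey the same upper bound. We give a short proof of their theorem.

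The Gram--Schmidt process turns a negative definite configuration of curves into an orthogonal family of effective divisors. In this basis the required flag curve, the Zariski decompositions along the corresponding ray, and the boundary of the polygon are all given by closed formulas, from which the vertices can be read off.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth projective surface with Picard number $\rho$. An \emph{admissible flag} $\Y: S\supset C\supset\{p\}$ consists of an irreducible curve $C$ and a smooth point $p$ of $C$. It assigns to a nonzero section $s$ of a line bundle a pair of integers $v_{\Y}(s)$. The first is the order of $s$ along $C$. The second is the order at $p$ of the section on $C$ that remains once this vanishing has been divided out. For a big divisor $D$, the closure in $\bbR^2$ of
\[
\{\,v_{\Y}(s)/k \mid k\ge 1,\ 0\ne s\in H^0(S,\mathcal{O}_S(kD))\,\}
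\]
is the Newton--Okounkov body $\Delta_{\Y}(D)$ of \cite{LM09} and \cite{KK12}.

Lazarsfeld and Musta\c{t}\u{a} \cite{LM09} expressed this body through the Zariski decompositions of the divisors $D-tC$, and K\"uronya, Lozovanu and Maclean \cite{KLM12} deduced that it is a polygon. How many vertices it can have was settled by Ro\'e and Szemberg \cite{RS22}, in terms of the following invariants. Call a reduced divisor $N=C_1+\dots+C_n$ a \emph{configuration} if the intersection matrix of its irreducible components $C_i$ is negative definite. We allow $N=0$. The Hodge index theorem gives $n\le\rho-1$.
\begin{itemize}
\item $mc(N)$ is the largest number of curves in a connected component of $N$, with $mc(0)=0$.
\item $mv(N)$ is $n+mc(N)+4$ when $n<\rho-1$, and $n+mc(N)+3$ when $n=\rho-1$.
\item $mv(S)$ is the maximum of $mv(N)$ over all configurations on $S$.
\end{itemize}

\begin{theorem}[Ro\'e--Szemberg]\label{main}
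Let $D$ be a big divisor on a smooth projective surface $S$. For every admissible flag $\Y$, the polygon $\Delta_{\Y}(D)$ has at most $mv(S)$ vertices. If $D$ is ample, each integer $v$ with $3\le v\le mv(S)$ is the number of vertices of $\Delta_{\Y}(D)$ for some admissible flag $\Y$.
\end{theorem}

The proof in \cite{RS22} has two technical parts. The first is a criterion deciding whether a curve that enters the negative part of $D-tC$ creates a vertex. It rests on a comparison of partial Zariski decompositions, derived from \cite{BCK12}, and on propagating strict inequalities between slopes from one curve to the next \cite[Lemmas 3.1, 3.2 and Proposition 3.3]{RS22}. The second is the existence of a flag curve for which prescribed curves enter in a prescribed order. It is obtained by an induction with one perturbation for each curve, controlled by the continuity of Zariski decompositions \cite[Lemmas 5.3 and 5.4]{RS22}. The extension to big divisors by Moyano-Fern\'andez, Nickel and Ro\'e \cite{MNR} relies on the same criterion and on the same continuity. Yu applies Theorem \ref{main} in \cite{Yu25}, and solves the analogous problem for flags on birational models of $S$ in \cite{Yu26}. We are not aware of an essentially different proof of Theorem \ref{main}.

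Here both parts are replaced by one computation. Orthogonalizing $C_1,\dots,C_n$ produces effective divisors with known supports. Suitable positive multiples $F_i$ of them allow us to write a given ample divisor as $A=H-\sum F_i$, with $H$ orthogonal to every $C_i$. For any $0<t_1<\dots<t_n<1$ and $0\le t\le1$ we check directly that
\[
B=H-\sum_i \frac{F_i}{t_i}
\quad\Longrightarrow\quad
A-tB \ \text{ has negative part }\ \sum_i\Bigl(\frac{t}{t_i}-1\Bigr)_{\!+}F_i,
\]
where $x_+=\max(x,0)$. If the $t_i$ are rational and near $1$, then $B$ is ample and a multiple of it provides the flag curve. The corners of the polygon are then visible in the formula.

We keep the general plan of \cite{RS22}: the curves enter one at a time, the point $p$ is moved to vary the count, and the last vertex comes from perturbing the flag class for a maximal configuration. Lemma \ref{right} is a restatement of their result on rightmost vertices, and Lemma \ref{monotone} is from \cite{KLM12}; both are proved below. The effectivity of the orthogonal basis is a form of the classical fact that the inverse of a negative definite intersection matrix has no positive entries. Projecting an ample class orthogonally to a configuration is a familiar device in the study of Zariski chambers \cite{BKS04} and Minkowski bases \cite{LSS14}.

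Section \ref{sec:polygons} states the background we use. Section \ref{sec:interior} introduces the orthogonal basis and bounds the number of interior vertices, and section \ref{sec:right} deals with the right end of the polygon. The formula above and Theorem \ref{main} are proved in section \ref{sec:count}.

\section{Polygons and Zariski decompositions}
\label{sec:polygons}

The ground field is algebraically closed; it plays no role except through the standard results we quote. For ample, nef and big classes in the N\'eron--Severi space $NS(S)_\bbR$ we refer to \cite{Laz04}.

Every pseudo-effective $\bbR$-divisor $D$ has a unique \emph{Zariski decomposition} $D=P(D)+N(D)$, in which $P(D)$ is nef, $N(D)$ is effective, the support of $N(D)$ is a configuration, and $P(D)$ is orthogonal to each curve of that configuration. The negative part $N(D)$ depends only on the numerical class of $D$. It is minimal, in the sense that $N(D)\le M$ whenever $M$ is effective and $D-M$ is nef. Moreover, $D$ is big if and only if $P(D)^2>0$. See \cite{BKS04} and \cite[Section 2]{KLM12}.

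Fix a big divisor $D$ and an admissible flag $\Y:S\supset C\supset\{p\}$. Put $D_t=D-tC$ and $\mu=\sup\{t\mid D_t\text{ is big}\}$. For $0\le t<\mu$ let $D_t=P_t+N_t$ be the Zariski decomposition, and let $\nu$ be the coefficient of $C$ in $N_0$. The following is all we need to know about Newton--Okounkov bodies.

\begin{theorem}[{\cite[Theorem 6.4 and its proof]{LM09}}]\label{LM}
The set $\Delta_{\Y}(D)$ is convex with nonempty interior, and
\[
\Delta_{\Y}(D)=\{(t,y)\mid \nu\le t\le\mu,\ \alpha(t)\le y\le\beta(t)\},
\]
where $\alpha,\beta$ are continuous on $[\nu,\mu]$ and are given for $t<\mu$ by
\[
\alpha(t)=(N_t\cdot C)_p,\qquad \beta(t)=\alpha(t)+P_t\cdot C.
\]
\end{theorem}

Here $(\ \cdot\ )_p$ is the local intersection number. In particular $\Delta_{\Y}(kD)=k\Delta_{\Y}(D)$ for $k\ge1$. By convexity, $\alpha<\beta$ on $(\nu,\mu)$. Hence each corner of $\alpha$ and each corner of $\beta$ in $(\nu,\mu)$ accounts for one vertex, called \emph{interior}. The remaining vertices are the \emph{leftmost} ones, on $t=\nu$, and the \emph{rightmost} ones, on $t=\mu$. Each of these two lines carries one vertex if $\alpha=\beta$ there, and two otherwise.

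\begin{lemma}[{\cite[Proposition 2.1]{KLM12}}]\label{monotone}
If $\nu\le s\le t<\mu$, then $C$ is not a component of $N_t$, and $N_s\le N_t$.
\end{lemma}

\begin{proof}
If $C$ were a component of $N_t$, then $D=P_t+(N_t+tC)$ would be the Zariski decomposition of $D$, forcing $\nu>t$. Next, minimality applied to $D_s=P_t+N_t+(t-s)C$ gives $N_s\le N_t+(t-s)C$, and $C$ does not occur in $N_s$.
\end{proof}

The supports of the $N_t$ thus increase and have at most $\rho-1$ components. So for $t$ close to $\mu$ they all equal one configuration, which we call the \emph{final support}.

\section{Interior vertices}
\label{sec:interior}

Let $N=C_1+\dots+C_n$ be a configuration with a chosen order of its components. The Gram--Schmidt process gives pairwise orthogonal $\bbQ$-divisors
\begin{equation}\label{eq:GS}
E_i=C_i+\sum_{j<i}\frac{C_i\cdot E_j}{-E_j^2}\,E_j,\qquad i=1,\dots,n,
\end{equation}
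such that $E_i^2<0$ and $\langle E_1,\dots,E_i\rangle=\langle C_1,\dots,C_i\rangle$. In particular $E_i\cdot C_j=0$ for $j<i$.

\begin{lemma}\label{basis}
The divisor $E_i$ is effective, and its support is the connected component of $C_1+\dots+C_i$ containing $C_i$. Consequently $E_i\cdot C_j\ge0$ for $j>i$.
\end{lemma}

\begin{proof}
By induction, each $E_j$ with $j<i$ is effective and connected, and does not contain $C_i$. Its coefficient in \eqref{eq:GS} is therefore positive if it meets $C_i$, and zero otherwise. So $E_i$ is effective and connected, and contains $C_i$. Any $C_j$ with $j<i$ that meets $E_i$ must be a component of $E_i$, since $E_i\cdot C_j=0$.
\end{proof}

\begin{proposition}\label{interior}
Let $N=C_1+\dots+C_n$ be the final support for $D$ and $\Y$. Then $\alpha$ and $\beta$ are piecewise affine, $\beta$ has at most $n$ corners, and $\alpha$ has at most $mc(N)$ corners.
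\end{proposition}

\begin{proof}
Order the curves so that the numbers $t_i=\inf\{t\ge\nu\mid C_i\subset \Supp N_t\}$ are nondecreasing. If $t\in(\nu,\mu)$ is none of the $t_i$, the components of $N_t$ are the $C_i$ with $t_i<t$. As $P_t$ is orthogonal to them, $N_t$ is the orthogonal projection of $D_t$ to their span:
\begin{equation}\label{eq:projection}
N_t=\sum_{i\,:\,t_i<t}\frac{D_t\cdot E_i}{E_i^2}\,E_i .
\end{equation}
Each summand is affine in $t$, so $\alpha$ and $\beta$ are affine away from the $t_i$. Only the summands with $p\in\Supp E_i$ contribute to $\alpha$. For these, $C_i$ lies in the connected component of $N$ through $p$ by Lemma \ref{basis}, so there are at most $mc(N)$ of them.
\end{proof}

\section{Rightmost vertices}
\label{sec:right}

For a configuration $N$ with $n$ components, let $N^\perp\subset NS(S)_\bbR$ be the space of classes orthogonal to all of them. It is defined over $\bbQ$ and has dimension $\rho-n$. Write $\pi$ for the orthogonal projection onto $N^\perp$.

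\begin{lemma}[{cf.\ \cite[Proposition 4.2]{RS22}}]\label{right}
Let $N$ be the final support for $D$ and $\Y$. If $\pi(D)$ and $\pi(C)$ are linearly dependent, there is one rightmost vertex. If they are independent and $C$ is ample, there are two.
\end{lemma}

\begin{proof}
For $t$ close to $\mu$ the class of $P_t$ is $\pi(D)-t\pi(C)$. Its limit $P=\pi(D)-\mu\pi(C)$ is nef, and $\beta(\mu)-\alpha(\mu)=P\cdot C$. Since $D_\mu-P$ is pseudo-effective and $D_\mu$ is not big, $P$ is not big, so $P^2=0$. In the dependent case $P$ is a multiple of a class $P_t$ with $P_t^2>0$, hence $P=0$. In the independent case $P\neq0$, and for ample $C$ the Hodge index theorem gives $P\cdot C\ne0$.
\end{proof}

\section{Counting vertices}
\label{sec:count}

The first half of Theorem \ref{main} is now immediate.

\begin{theorem}\label{bound}
For every big divisor $D$ and every admissible flag $\Y$ on $S$, the polygon $\Delta_{\Y}(D)$ has at most $mv(S)$ vertices.
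\end{theorem}

\begin{proof}
Let the final support $N$ have $n$ components. There are at most $n+mc(N)$ interior vertices by Proposition \ref{interior}, and at most four others. If $n=\rho-1$, then $N^\perp$ is a line, and Lemma \ref{right} leaves at most three others. The total is at most $mv(N)$.
\end{proof}

For the second half, let $A$ be an ample divisor and $N=C_1+\dots+C_n$ any ordered configuration. Put
\[
F_i=\frac{A\cdot E_i}{-E_i^2}\,E_i,\qquad H=A+\sum_iF_i .
\]
Each $F_i$ is a positive rational multiple of $E_i$, and the class of $H$ is $\pi(A)$. It is nonzero because $H\cdot A>0$. Given rational numbers $0=t_0<t_1<\dots<t_n<1$ and a $\bbQ$-divisor $Z$ with class in $N^\perp$, define
\[
B=H+Z-\sum_{i=1}^n\frac{F_i}{t_i},\qquad
M_t=\sum_{i=1}^n\Bigl(\frac{t}{t_i}-1\Bigr)_{\!+}F_i .
\]
The term $Z$ will be zero except when two rightmost vertices are wanted.

\begin{lemma}\label{explicit}
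Let $0\le t\le 1$. If $(1-t)A-tZ$ is nef, then $A-tB$ is pseudo-effective with negative part $M_t$. If $(1-t)A-tZ$ is ample, then $A-tB$ is also big.
\end{lemma}

\begin{proof}
Set $w_i=(1-t/t_i)_+$, so that $0\le w_1\le\dots\le w_n\le 1-t$. The divisor $Q=A-tB-M_t$ can be written in two ways:
\[
Q=(1-t)H-tZ-\sum_i w_iF_i=(1-t)A-tZ+\sum_i(1-t-w_i)F_i .
\]
The last sum is effective and supported on $N$. This proves the assertion on bigness, and shows that $Q$ is nonnegative on every curve outside $N$. For a component $C_j$ of $N$, the first expression and the equality $A\cdot C_j=-\sum_iF_i\cdot C_j$ give
\[
Q\cdot C_j=w_j\,A\cdot C_j+\sum_{i<j}(w_j-w_i)\,F_i\cdot C_j ,
\]
where we used $F_i\cdot C_j=0$ for $i>j$. Every term is nonnegative by Lemma \ref{basis}, so $Q$ is nef. If $C_j$ occurs in $M_t$, then $t>t_j$, so $w_1=\dots=w_j=0$ and $Q\cdot C_j=0$. Thus $Q+M_t$ is the Zariski decomposition.
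\end{proof}

A configuration is \emph{maximal} if no other configuration contains it.

\begin{proposition}\label{flag}
Let $r=1$; or let $r=2$ and assume that $N$ is maximal with $n<\rho-1$. There is a smooth irreducible curve $C$, meeting every $C_i$ and missing the singular points of $N$, with the following property. For every $p\in C$, the polygon of $A$ with respect to $S\supset C\supset\{p\}$ has exactly
\[
2+n+\#\{i\mid p\in \Supp E_i\}+r
\]
vertices.
\end{proposition}

\begin{proof}
Since $A=H-\sum F_i$ is ample, we can take $t_1,\dots,t_n$ so close to $1$ that $H-\sum F_i/t_i$ is ample. Fix $\tau\in(t_n,1)$. If $r=1$, let $Z=0$. If $r=2$, then $\dim N^\perp\ge2$, and we choose $Z$ numerically independent of $H$ and so small that $B$ and $(1-\tau)A-\tau Z$ are ample.

Multiplying $A$ and $Z$ by a positive integer multiplies $F_i$, $H$, $B$ and the polygons of $A$ by that integer. So we may assume that $B$ is integral and very ample, with $B\cdot C_i\ge2$ for all $i$. By Bertini's theorem a general $C\in|B|$ is smooth and irreducible, and meets $N$ transversally at smooth points of $N$. In particular it meets each $C_i$ in at least two points.

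Take $D=A$, so that $\nu=0$. We claim that $\mu>t_n$ and $N_t=M_t$ on $[0,\mu)$. For $r=1$, Lemma \ref{explicit} applies on all of $[0,1]$; it shows that $D_t$ is big for $t<1$, whereas $D_1\equiv M_1$ is not, so $\mu=1$. For $r=2$ it applies on $[0,\tau]$ and shows $\mu>\tau$. For $t_n<t<\mu$ the support of $N_t$ then contains $N$ by Lemma \ref{monotone}, and equals $N$ by maximality. So $N_t$ is affine on $(t_n,\mu)$ by \eqref{eq:projection}, and continues to agree with $M_t$ beyond $\tau$. This proves the claim.

Theorem \ref{LM} now gives
\begin{align*}
\alpha(t)&=\sum_i\Bigl(\frac{t}{t_i}-1\Bigr)_{\!+}(F_i\cdot C)_p,\\
\beta(t)&=A\cdot C-t\,C^2-\sum_i\Bigl(\frac{t}{t_i}-1\Bigr)_{\!+}\sum_{q\ne p}(F_i\cdot C)_q .
\end{align*}
Thus $\alpha$ has a corner at $t_i$ exactly when $p\in\Supp E_i$. The function $\beta$ has a corner at each of $t_1,\dots,t_n$, because $C$ meets $C_i$ away from $p$. There are two leftmost vertices since $A\cdot C>0$. Finally, $\pi(A)$ and $\pi(C)$ are the classes of $H$ and $H+Z$, so Lemma \ref{right} gives $r$ rightmost vertices.
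\end{proof}

\begin{theorem}\label{existence}
If $A$ is an ample divisor on $S$ and $3\le v\le mv(S)$, then $\Delta_{\Y}(A)$ has exactly $v$ vertices for some admissible flag $\Y$.
\end{theorem}

\begin{proof}
Enlarging a configuration never decreases $mv$, so $mv(S)=mv(N)$ for a maximal configuration $N=C_1+\dots+C_n$. Let $m=mc(N)$. List first the $m$ curves of a largest connected component, in such an order that $C_1+\dots+C_i$ is connected for all $i\le m$. By Lemma \ref{basis}, for $k\le m$ the curve $C_k$ occurs in $E_i$ exactly when $k\le i\le m$.

Let $C$ be as in Proposition \ref{flag}. A point of $C\cap C_k$ with $k\le m$ lies on exactly $m-k+1$ of the $E_i$, and a point of $C$ outside $N$ lies on none. So $\#\{i\mid p\in\Supp E_i\}$ takes all the values $0,\dots,m$. With $r=1$ we obtain every $v$ from $n+3$ to $n+m+3$. If $n<\rho-1$, then $r=2$ also gives $n+m+4$. Lastly, for $3\le v<n+3$, apply Proposition \ref{flag} to the configuration $C_1+\dots+C_{v-3}$, with $r=1$ and $p$ outside it.
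\end{proof}

Theorems \ref{bound} and \ref{existence} together are Theorem \ref{main}. We close with an instance of the construction.

\begin{example}
Let $S$ be the toric surface obtained by blowing up a point of $\bbP^2$ and then a point of the exceptional curve. Let $L$ be the pullback of a line, $C_1$ the second exceptional curve and $C_2$ the strict transform of the first. Then $E_1=C_1$ and $E_2=C_1+C_2$ are the total transforms of the exceptional curves, and $mv(S)=mv(C_1+C_2)=7$.

For $A=12L-3E_1-6E_2$, the choice $t_1=3/4$, $t_2=6/7$, $Z=0$ gives the very ample divisor $B=12L-4E_1-7E_2$. For general $C\in|B|$ and $p\in C\cap C_1$ we get $N_t=(4t-3)_+E_1+(7t-6)_+E_2$, and on $[0,1]$
\begin{align*}
\alpha(t)&=(4t-3)_++(7t-6)_+,\\
\beta(t)&=90-79t-3(4t-3)_+-6(7t-6)_+ .
\end{align*}
So $\Delta_{\Y}(A)$ is the heptagon with vertices
\[
(0,0),\ \bigl(\tfrac34,0\bigr),\ \bigl(\tfrac67,\tfrac37\bigr),\ (1,2),\ \bigl(\tfrac67,21\bigr),\ \bigl(\tfrac34,\tfrac{123}4\bigr),\ (0,90),
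\]
and its area is $99/2=A^2/2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCK12}
Th.~Bauer, M.~Caib\u{a}r and G.~Kennedy,
\emph{Zariski decomposition: a new (old) chapter of linear algebra},
Amer. Math. Monthly \textbf{119} (2012), 25--41.

\bibitem{BKS04}
Th.~Bauer, A.~K\"uronya and T.~Szemberg,
\emph{Zariski chambers, volumes, and stable base loci},
J. Reine Angew. Math. \textbf{576} (2004), 209--233.

\bibitem{KK12}
K.~Kaveh and A.~G.~Khovanskii,
\emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory},
Ann. of Math. (2) \textbf{176} (2012), 925--978.

\bibitem{KLM12}
A.~K\"uronya, V.~Lozovanu and C.~Maclean,
\emph{Convex bodies appearing as Okounkov bodies of divisors},
Adv. Math. \textbf{229} (2012), 2622--2639.

\bibitem{Laz04}
R.~Lazarsfeld,
\emph{Positivity in algebraic geometry I},
Springer, Berlin, 2004.

\bibitem{LM09}
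R.~Lazarsfeld and M.~Musta\c{t}\u{a},
\emph{Convex bodies associated to linear series},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem{LSS14}
P.~{\L}uszcz-\'Swidecka and D.~Schmitz,
\emph{Minkowski decomposition of Okounkov bodies on surfaces},
J. Algebra \textbf{414} (2014), 159--174.

\bibitem{MNR}
J.~J.~Moyano-Fern\'andez, M.~Nickel and J.~Ro\'e,
\emph{Newton--Okounkov bodies and Picard numbers on surfaces},
arXiv:2101.05338.

\bibitem{RS22}
J.~Ro\'e and T.~Szemberg,
\emph{On the number of vertices of Newton--Okounkov polygons},
Rev. Mat. Iberoam. \textbf{38} (2022), 1383--1397; arXiv:1911.09708.

\bibitem{Yu25}
Y.~Yu,
\emph{Newton--Okounkov polygons with a small number of vertices and Picard number},
arXiv:2501.18519.

\bibitem{Yu26}
Y.~Yu,
\emph{Newton--Okounkov polygons determine the Picard number},
arXiv:2612.43814.

\end{thebibliography}

\end{document}
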